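\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\fie}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\coker}{coker}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\em #2}\par\smallskip}

\numberwithin{equation}{section}

\begin{document}
\title[Surfaces with $p_g=0$ and non birational bicanonical map]{Surfaces with $p_g=0$ and non birational bicanonical map from pairs of elliptic ruled surfaces}
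\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $42$ topological types of minimal surfaces of general type with $p_g=0$ and $3\le K^2\le 6$ whose bicanonical map is composed with an involution, and we compute their fundamental groups. One of the surfaces with $K^2=3$ is simply connected. For $K^2=6$ we obtain seven irreducible components of the moduli space, lying in different connected components, whose general member has bicanonical map of degree $2$ and is not a bidouble cover. All the surfaces are equivariant smoothings of two elliptic ruled surfaces glued along a curve of genus $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g=0$ whose bicanonical map $\fie$ is not birational. For $K^2_S=6$, Mendes Lopes and Pardini proved that there are two possibilities. Either $\deg\fie=4$ and $S$ is a Burniat surface (\cite{MP1}), or $\deg\fie=2$ and $S$ has a hyperelliptic fibration of genus $3$ with $4$ or $5$ double fibres (\cite[Theorems 1.1, 1.2]{MP2}). More generally, Borrelli (\cite{Bo}) showed that $S$ is a Du Val double plane whenever $K^2_S\ge 3$ and $\fie$ is composed with an involution with rational quotient.

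These results leave open which such surfaces exist. The singularities of the branch curve impose more linear conditions than there are coefficients in its equation, so they must be in special position. The known examples achieve this by means of additional structure. The Burniat surfaces and the surfaces of \cite{MP2}, \cite{R1}, \cite{R2} are bidouble covers, and those of \cite{MP3} are double covers of nodal Enriques surfaces. As far as we know, every previous example with $K^2\ge3$ has non trivial $2$-torsion.

We give a construction that uses no symmetry other than the bicanonical involution.

\begin{thm}\label{main}
Let $d$ and $G$ be as in a row of the following table:
\[
\begin{array}{c|l|l}
d & G & \\ \hline
3 & \Z_n & 1\le n\le 14\\
4 & \Z_{2n} & 1\le n\le 12\\
5 & \Z_2\times\Z_{2n} & 1\le n\le 9\\
6 & \Z_2^2\times\Z_{2n} & 1\le n\le 7
\end{array}
\]
Then there are a minimal surface $S$ of general type with $p_g(S)=0$, $K^2_S=d$, $H_1(S,\Z)\cong G$, and an involution $\si$ of $S$, such that:
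\begin{enumerate}
\item $\fie$ is composed with $\si$, and $\deg\fie=2$ if $d\ge5$;
\item $S/\si$ is rational, and $\si$ is the hyperelliptic involution of a genus $3$ fibration $S\to\pp^1$;
\item $\pi_1(S)\cong G$ if $d\le5$.
\end{enumerate}
\end{thm}

Simply connected surfaces with $p_g=0$ and $K^2=3$ were first found in \cite{PPS}, and examples are now known up to $K^2=6$ (\cite{Sz}). The case $d=3$, $n=1$ of Theorem \ref{main} shows that the bicanonical map of such a surface can fail to be birational, and it gives the following sharp statement.

\begin{cor}\label{simply}
Let $d\ge3$. A simply connected minimal surface of general type with $p_g=0$, $K^2=d$ and bicanonical map composed with an involution exists if and only if $d=3$.
\end{cor}

For $K^2=6$ we can say more. Set
\[
\Ga:=\langle x_1,\dots,x_4\mid x_1^2,\dots,x_4^2,\ x_1x_2x_3x_4\rangle\cong\Z^2\rtimes\Z_2 .
\]

\begin{thm}\label{six}
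For each $n=1,\dots,7$ the moduli space of minimal surfaces of general type with $p_g=0$ and $K^2=6$ has an irreducible component of dimension $2$ whose general member $S$ has the following properties:
\begin{enumerate}
\item $\deg\fie=2$, and the associated genus $3$ fibration has $4$ double fibres;
\item $K_S$ is ample and $\Aut(S)\cong\Z_2$;
\item $H_1(S,\Z)\cong\Z_2^2\times\Z_{2n}$, and $\pi_1(S)$ is a central extension of $\Ga$ by $\Z_n$.
\end{enumerate}
\end{thm}

Thus the surfaces with $K^2=6$ and $\deg\fie=2$ meet at least seven connected components of the moduli space, whereas those with $\deg\fie=4$ form a single one (\cite{MP1}). They need not be bidouble covers, and they can have torsion of order $3$, $5$ or $7$. We do not obtain a complete list of the families with $\deg\fie=2$, and we add nothing to the case of $5$ double fibres.

\smallskip

We glue two blown up elliptic ruled surfaces along a genus $2$ curve which covers both base curves, and then smooth the union. The general theory of such smoothings is due to Friedman (\cite{Fr}). Their topological counterparts, the symplectic sums along surfaces of genus $2$, are a well known source of small exotic $4$-manifolds (\cite{AP}, \cite{BK}, \cite{BaK}). The usual estimate $10-2K^2$ for the number of moduli gives nothing for $K^2\ge5$. However, the deformations of our union that preserve an involution always depend on at least two parameters, while those that remain reducible depend on at most one. Hence a smoothing exists, and no vanishing of obstructions has to be checked.

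The curves and the ruled surfaces are constructed in Section \ref{ruled}. Section \ref{smoothing} contains the proofs of Theorem \ref{main} and Corollary \ref{simply}, and Section \ref{case6} that of Theorem \ref{six}.

\medskip
\noindent{\bf Notation and conventions.} The ground field is $\C$, $\Z_n$ is the cyclic group of order $n$, and homology has integer coefficients unless otherwise stated. We write $\equiv$ for linear and $\sim$ for numerical equivalence. Fibrations have connected fibres. When an involution acts, a subscript $+$ denotes the invariant part, and $\chi_+$ is the Euler characteristic of the invariant part of cohomology.

\section{The ruled surfaces}\label{ruled}

In this section $C$ is a smooth curve of genus $2$, with hyperelliptic involution $\iota$, set of Weierstrass points $W$ and polarized Jacobian $(J,\theta)$.

\subsection{Preliminaries}

We recall some facts on elliptic quotients of $C$ (cf. \cite{FK}, \cite{Ku}, \cite{Ka}). The {\em degree} of an elliptic curve $A\subset J$ is $k:=\theta A$. The complementary elliptic curve $A'$ has the same degree, and $A+A'\sim k\theta$. Fix $w\in W$. The map
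\[
\psi_A\colon C\to J/A',\qquad x\mapsto x-w,
\]
has degree $k$, is surjective on $H_1$ and satisfies $\psi_A\circ\iota=-\psi_A$. Moreover $\psi_A^*$ identifies $\Pic^0(J/A')$ with $A$.

We identify the points of order $2$ of $J$ with the pairs of elements of $W$. The Weil pairing of two pairs is the parity of their intersection. The following lemma is well known.

\begin{lem}\label{weier}
\begin{enumerate}
\item If $k$ is even, then $W$ is the disjoint union of the three pairs that belong to $A$. These are the non empty fibres of $\psi_A|_W$, and also of $\psi_{A'}|_W$.
\item If $k$ is odd, then $W$ is the disjoint union of two triples $T$, $T'$. The fibres of $\psi_A|_W$ are $T$ and the single points of $T'$, and those of $\psi_{A'}|_W$ are $T'$ and the single points of $T$. A pair belongs to $A$ if and only if it is contained in $T'$, and to $A'$ if and only if it is contained in $T$.
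\end{enumerate}
\end{lem}
\begin{proof}
Two points of $W$ have the same image under $\psi_A$ if and only if their difference is in $A'$, and this happens for exactly three pairs. So the non empty fibres of $\psi_A|_W$ have cardinalities $2,2,2$ or $3,1,1,1$. The fibre of $\psi_A$ over a $2$-torsion point is $\iota$-invariant, and its Weierstrass points have odd multiplicity. Hence the cardinalities have the parity of $k$. The same applies to $A'$, and the lemma follows because $A[2]$ and $A'[2]$ are orthogonal for the Weil pairing.
\end{proof}

We need curves with two elliptic quotients in prescribed relative position.

\begin{prop}\label{curves}
Let $k_1,k_2\in\{3,4,5\}$ and $1\le N<k_1k_2$. There are a curve $C$ of genus $2$ and elliptic curves $A_1,A_2\subset J$ of degrees $k_1,k_2$ such that:
\begin{enumerate}
\item $A_1\cap A_2\cong\Z_N$ and $A_1[2]\ne A_2'[2]$;
\item the locus $\HH\subset\Def(C)$ where the classes of $A_1$ and $A_2$ remain of type $(1,1)$ is a smooth curve;
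\item $\psi_{A_1'}$ and $\psi_{A_2'}$ are unramified at the points of $W$;
\item if $k_1=k_2=4$ and $N$ is even, then $\Aut(C)=\{1,\iota\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct the Jacobian.

\step{1}{There is a principally polarized abelian surface $(J,\theta)$ with elliptic curves $A_1$, $A_2$ as in {\rm(i)}, such that $\theta,A_1,A_2$ are a basis of $\NS(J)$.}

The second cohomology of an oriented real $4$-torus is the sum of three hyperbolic planes, with standard bases $a_j,b_j$. The vectors
\[
e_1:=a_1,\qquad e_2:=a_2+Nb_1,\qquad \theta:=a_3+b_3+k_1b_1+k_2b_2
\]
are a basis of a primitive sublattice $L$, and they satisfy $e_i^2=0$, $e_1e_2=N$, $\theta e_i=k_i$, $\theta^2=2$. The lattice $L$ is indefinite with determinant $2N(k_1k_2-N)>0$, so $L$ has signature $(1,2)$ and $L^\perp$ has signature $(2,1)$. The points $[\omega]\in\pp(L^\perp\otimes\C)$ with $\omega^2=0$ and $\omega\bar\omega>0$ form a non empty open subset of a smooth conic. Each of them defines a complex torus $J$ with $H^{2,0}=\C\omega$, and $\NS(J)=L$ with countably many exceptions. Take $J$ with $\NS(J)=L$.

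After changing the sign of all three vectors if necessary, $\theta$ is a principal polarization. The class $e_i$ is primitive, isotropic and of positive degree, so it is the class of an elliptic curve $A_i$. The group $A_1\cap A_2$ has order $N$. If two elliptic curves of $J$ have the same $p$-torsion for a prime $p$, then their classes, which are the Pl\"ucker vectors of their lattices, are proportional modulo $p$. Since $L$ is primitive, $e_1$ is proportional modulo $p$ neither to $e_2$ nor to the class $k_2\theta-e_2$ of $A_2'$. This gives (i).

\step{2}{$(J,\theta)$ is the Jacobian of a smooth curve $C$, and {\rm(ii)} and {\rm(iv)} hold.}

Following \cite{Ka}, consider the form $q(D):=(\theta D)^2-2D^2$ on $L/\Z\theta$:
\[
q(xe_1+ye_2)=(k_1x+k_2y)^2-4Nxy .
\]
It is positive definite of discriminant $-16N(k_1k_2-N)$, and it takes the value $k^2$ on an elliptic curve of degree $k$. If $(J,\theta)$ is not a Jacobian, then it is a product and contains an elliptic curve of degree $1$. In that case $q$ is equivalent to $X^2+4N(k_1k_2-N)Y^2$. Since $4N(k_1k_2-N)\ge32$, this form does not represent $k_1^2\in\{9,16,25\}$ primitively, whereas $q$ does. So $J$ is the Jacobian of a curve $C$.

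The period map is a local isomorphism in genus $2$. It identifies $\HH$ with a germ of the conic above, which gives (ii).

By Bolza's list (\cite[\S11.7]{BL}), a genus $2$ curve with more than two automorphisms either is bielliptic or is the curve $y^2=x^5+1$, whose Jacobian is simple. If $k_1=k_2=4$ and $N$ is even, then all the values of $q$ are divisible by $8$. So $J$ has no elliptic curve of degree $2$, and (iv) holds.

\step{3}{Property {\rm(iii)} holds at a general point of $\HH$.}

The argument is the one used by Forni to prove the spectral gap of the Teichm\"uller flow (\cite{Fo}). Assume that, say, $\psi_{A_1'}\colon C\to J/A_1$ is ramified at a Weierstrass point for every curve of $\HH$. The ramification index is odd, so by the Hurwitz formula this is the only ramification point. The curves of $\HH$ are then obtained from one topological cover by varying the complex structure of the target. So the Kodaira--Spencer class of $\HH$ is represented by the Beltrami differential $c\,\bar\alpha/\alpha$, where $c\ne0$ is a constant and $\alpha$ is the pull back of a non zero $1$-form of $J/A_1$.

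Let $\beta$ be the pull back of a non zero $1$-form from an elliptic quotient of $C$ that persists along $\HH$. By Rauch's variational formula, the period of this quotient moves in the upper half plane with hyperbolic speed
\[
|c|\,\Bigl|\int_C\beta^2\,\bar\alpha/\alpha\Bigr|\Big/\int_C|\beta|^2 ,
\]
up to a universal constant. For $J/A_1$ this number is $|c|$. The curves $J/A_1$ and $J/A_1'$ are both isogenous to $A_2$ along $\HH$, so their periods have the same speed. Taking $\beta$ from $J/A_1'$ and setting $h:=\beta/\alpha$, we get
\[
\Bigl|\int_C h^2|\alpha|^2\Bigr|=\int_C|h|^2|\alpha|^2 .
\]
Hence $h^2$ has constant argument and $h$ is constant. This is absurd, since $\alpha$ and $\beta$ are independent.

So a very general curve of $\HH$ has all the required properties.
\end{proof}

\subsection{The construction}\label{constr}

Write $W=\{w_1,\dots,w_6\}$ and set $\eta:=w_5-w_6\in J[2]$. We call an elliptic curve $A\subset J$ of degree $k$ {\em admissible} if $\psi_{A'}$ is unramified at $W$ and either
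\[
k\in\{4,5\}\ \text{ and }\ \eta\in A,\qquad\text{or}\qquad k=3\ \text{ and }\ \eta\notin A'.
\]
To an admissible curve we attach an integer $m$, a cover $\psi\colon C\to E$ and a point $w_0\in W$. We use Lemma \ref{weier} and renumber $w_1,\dots,w_4$ as needed.
\begin{itemize}
\item[$k=4$:] The pairs in $A$ are $\{w_1,w_2\}$, $\{w_3,w_4\}$, $\{w_5,w_6\}$. Let $E$ be the quotient of $J/A'$ by the point $\psi_A(w_1)-\psi_A(w_3)$, which has order $2$, and let $\psi$ be the induced map, of degree $8$. Then $\psi(w_1)=\dots=\psi(w_4)\ne\psi(w_5)=\psi(w_6)$. Set $m:=1$ and $w_0:=w_5$.
\item[$k=5$:] We may assume $T=\{w_1,w_2,w_3\}$. Set $m:=2$, $\psi:=\psi_A$ and $w_0:=w_5$.
\item[$k=3$:] Since $\eta\notin A'$, we may assume $w_1,w_2\in T$. Set $m:=3$ and $\psi:=\psi_A$, and let $w_0$ be the third point of $T$.
\end{itemize}

The map $\psi^*\colon\Pic^0(E)\to A$ is an isomorphism for $k=3,5$ and an isogeny of degree $2$ for $k=4$. In the latter case we have
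\begin{equation}\label{eta}
\eta\in\psi^*\bigl(\Pic^0(E)[2]\bigr).
\end{equation}
Indeed, the fibre of $\psi$ over $\psi(w_5)$ is linearly equivalent to $w_5+w_6+3K_C$, and the fibre over a point of $E[2]\setminus\psi(W)$ is linearly equivalent to $4K_C$.

The next construction is in the spirit of the tangential covers of Treibich and Verdier (\cite{TV}).

\begin{prop}\label{block}
Let $A$ be admissible. Then $C$ embeds in a surface $Y$, the blow up at $m$ points of a $\pp^1$-bundle over $E$, in such a way that:
\begin{enumerate}
\item the projection $Y\to E$ restricts to $\psi$, and $\OO_C(C)\cong\eta$;
\item $\iota$ extends to an involution $\si$ of $Y$. Its fixed locus consists of the $m$ exceptional curves, which meet $C$ transversally at $w_1,\dots,w_4$, and of $8-m$ isolated points, among which are $w_5$ and $w_6$;
\item there is a section $Z_0$ of $Y\to E$ with $Z_0C=1$, and for $k\ne4$ one of the exceptional curves meets $C$ in only one point;
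\item $K_Y+C$ is nef, and it is ample for $k=4$;
\item $2C$ is a fibre of a genus $3$ fibration $Y\to\pp^1$ with hyperelliptic involution $\si$.
\end{enumerate}
\end{prop}
\begin{proof}
The curve $C$ will be the normalization of a curve whose singularities lie at fixed points of an involution.

\step{1}{Construction of an equivariant map from $C$ to a $\pp^1$-bundle.}

In each case the fibre of $\psi_{A'}$ through $w_0$ contains exactly $k-2$ Weierstrass points, and they have multiplicity $1$. The rest of the fibre is $p+\iota p$ for some $p\notin W$. Then $p-w_0\in A$, so there are $M_1\in\Pic^0(E)$ and a rational section $g$ of $\psi^*M_1$ with divisor $p-w_0$. Set
\[
M:=M_1\otimes(-1)^*M_1^{-1},\qquad \zeta:=g/\iota^*g .
\]
Then $\zeta$ is a rational section of $\psi^*M$ with divisor $p-\iota p$. In particular $M$ is not trivial.

Let $P\to E$ be the $\pp^1$-bundle that compactifies the total space of $M$, with zero section $Z_0$ and section at infinity $Z_\infty$. We have $K_P\equiv-Z_0-Z_\infty$. The fibres of $M$ at $x$ and $-x$ are canonically dual, so $\si(x,v):=(-x,v^{-1})$ is an involution of $P$. For $x\in E[2]$ the fibre $M_x$ is canonically $\C$, and the fixed points of $\si$ are the eight points $(x,\pm1)$.

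The map $\nu:=(\psi,\zeta)\colon C\to P$ satisfies $\nu\circ\iota=\si\circ\nu$. The section $g$ has a simple pole at $w_0$ and is regular and non zero at the other points of $W$. Therefore
\[
\zeta(w_0)=-1,\qquad \zeta(w)=1\quad\text{for }w\in W\setminus\{w_0\}.
\]
It follows that $\nu$ maps $w_1,\dots,w_4$ to $m$ fixed points, over which there lie respectively
\[
4\quad(k=4),\qquad 3,1\quad(k=5),\qquad 2,1,1\quad(k=3)
\]
of them, and that it maps $w_5$ and $w_6$ to two further fixed points.

\step{2}{Proof of {\rm(i)}, {\rm(ii)} and {\rm(iii)}.}

Since $\nu^*Z_0=p$, the map $\nu$ is birational onto its image $C'$, and $C'\sim(\deg\psi)Z_0+f$, where $f$ is a fibre of $P$. By adjunction $p_a(C')=\deg\psi$. So the $\delta$-invariants of the singular points of $C'$ add up to $6$, $3$, $1$ for $k=4,5,3$ respectively. A point with $r$ branches has $\delta\ge\binom r2$, with equality only if it is an ordinary $r$-fold point. By Step 1, $C'$ has exactly one singular point, which is ordinary of multiplicity $4$, $3$, $2$ respectively.

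Let $Y$ be the blow up of $P$ at the $m$ points $\nu(w_1),\dots,\nu(w_4)$. The strict transform of $C'$ is smooth and we identify it with $C$. Statements (ii) and (iii) are now clear. Since $K_Y|_C\equiv-K_C+w_1+\dots+w_4$, adjunction gives
\[
C|_C\equiv2K_C-w_1-\dots-w_4\equiv\eta .
\]
In particular $C^2=0$, $K_YC=2$ and $(K_Y+C)^2=4-m$.

\step{3}{Proof of {\rm(iv)}.}

By Riemann--Roch $K_Y+C$ is effective. An irreducible curve $\Delta$ with $(K_Y+C)\Delta<0$ therefore has $\Delta^2<0$ and $K_Y\Delta<0$, so it is a $-1$-curve disjoint from $C$. But a $-1$-curve of $Y$ is either exceptional for $Y\to P$ or the strict transform of a fibre through exactly one blown up point. All such curves meet $C$, because the multiplicities of $C'$ are smaller than $\deg\psi$.

If $(K_Y+C)\Delta=0$, then by the index theorem $\Delta$ is a $-1$-curve with $C\Delta=1$ or a $-2$-curve. For $k=4$ the only rational curves with negative square are two $-1$-curves, each meeting $C$ in $4$ points. So $K_Y+C$ is ample in this case.

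\step{4}{Proof of {\rm(v)}.}

The minimal resolution of $Y/\si$ is regular, since $\si$ acts as $-1$ on $H^0(\Omega^1_Y)$. On it $C$ gives a $-1$-curve $\bar C$, which meets the $-2$-curves $N_5$, $N_6$ coming from $w_5$, $w_6$ and none of the other exceptional curves. After contracting $\bar C$ and $N_5$, the curve $N_6$ becomes a smooth rational curve of square $0$. Hence $2\bar C+N_5+N_6$ is a fibre of a fibration in rational curves over $\pp^1$. This induces a $\si$-invariant morphism $Y\to\pp^1$ with fibre $2C$. If its general fibre were disconnected, then $C$ would be a fibre of the Stein factorization, contradicting $\eta\ne0$. So the general fibre is connected, and it has genus $3$ by adjunction.
\end{proof}

\section{The smoothing}\label{smoothing}

This section is concerned with Theorem \ref{main}. Given $d$ and $n$, choose $k_1$, $k_2$ and $N$ as follows:
\[
\begin{array}{c|cccc}
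d & 3 & 4 & 5 & 6\\ \hline
(k_1,k_2) & (5,3) & (5,5) & (4,5) & (4,4)\\
N & n & 2n & 2n & 2n
\end{array}
\]
The bounds on $n$ in the theorem say precisely that $N<k_1k_2$. Let $C$, $A_1$, $A_2$ be given by Proposition \ref{curves}. For $d=3$ choose $\eta\in A_1[2]\setminus A_2'[2]$, and for $d\ge4$ let $\eta$ be the point of order $2$ of $A_1\cap A_2$. Then both $A_1$ and $A_2$ are admissible.

We denote with an index $i$ the objects attached to $A_i$ in \S\ref{constr}, and we let
\[
X:=Y_1\cup_CY_2
\]
be the normal crossing surface obtained by identifying the two copies of $C$. The involutions of $Y_1$ and $Y_2$ glue to an involution $\si$ of $X$.

\subsection{Deformations of $X$}

Write $T^j:=\Ext^j(\Omega^1_X,\OO_X)$ and $\TT^j:=\mathcal Ext^j(\Omega^1_X,\OO_X)$.

\begin{lem}\label{numbers}
\begin{enumerate}
\item $X$ is projective, $h^1(\OO_X)=h^2(\OO_X)=0$, $K_X$ is nef and $K_X^2=d$;
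\item $\TT^1\cong\OO_C$, compatibly with $\si$;
\item $T^0=0$ and $\dim T^1_+-\dim T^2_+=2$.
\end{enumerate}
\end{lem}
\begin{proof}
Take ample line bundles on $Y_1$ and $Y_2$ with the same degree on $C$. Since $A_1$ and $A_2$ generate $J$, we can twist them by elements of $\Pic^0(Y_i)$ so that they agree on $C$. Hence $X$ is projective. For the same reason $H^1(\OO_{Y_1})\oplus H^1(\OO_{Y_2})\to H^1(\OO_C)$ is an isomorphism, so $h^1(\OO_X)=h^2(\OO_X)=0$. The restriction of $K_X$ to $Y_i$ is $K_{Y_i}+C$. So $K_X$ is nef and $K_X^2=8-m_1-m_2=d$.

The sheaf $\TT^1$ is the tensor product of the two normal bundles of $C$ (\cite{Fr}), and both are isomorphic to $\eta$. By Proposition \ref{block} (ii), $\si$ acts trivially on their fibres at $w_1$. This gives (ii).

A vector field on $Y_i$ tangent to $C$ vanishes on $C$. So it is vertical for $Y_i\to E_i$ and has at least three zeros on a general fibre. Hence $T^0=0$.

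The holomorphic Lefschetz formula gives
\[
\chi_+(T_{P_i})=\tfrac12(0-4)=-2,\quad \chi_+(\OO_C(C))=\tfrac12(-1+1)=0,\quad \chi_+(T_C)=-3 .
\]
For the second equality note that $\si$ acts on the normal bundle as $1$ at $w_1,\dots,w_4$ and as $-1$ at $w_5,w_6$. The direct image of $T_{Y_i}$ on $P_i$ is the sheaf of vector fields vanishing at the blown up points, and there are no higher direct images. Since $\si$ acts as $-1$ on the tangent spaces at these points, $\chi_+(T_{Y_i})=-2$. Therefore $\chi_+(T_{Y_i}(-\log C))=-2$. The exact sequence
\[
0\to\TT^0\to T_{Y_1}(-\log C)\oplus T_{Y_2}(-\log C)\to T_C\to0
\]
gives $\chi_+(\TT^0)=-1$. Finally $\chi_+(\TT^1)=1$ by (ii), and $\TT^j=0$ for $j\ge2$. By the local to global spectral sequence, $T^j=0$ for $j\ge3$ and
\[
\dim T^2_+-\dim T^1_+=\chi_+(\TT^0)-\chi_+(\TT^1)=-2 . \qedhere
\]
\end{proof}

Let $(\DD,0)$ be the base of the Kuranishi family of $X$. This family is universal because $T^0=0$, so $\si$ acts on it. Over the fixed locus $\DD_+\subset\DD$ it acts on every fibre. The Kuranishi map can be chosen equivariant (cf. \cite{Rim}), so $\DD_+$ is defined in $T^1_+$ by $\dim T^2_+$ equations. Hence
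\begin{equation}\label{lower}
\text{every irreducible component of $\DD_+$ has dimension $\ge2$.}
\end{equation}

\begin{lem}\label{param}
There is a function $s$ on $\DD$, with $s(0)=0$, such that near every point of $C$ the Kuranishi family is given in $\C^3\times\DD$ by $xy=su$, where $x,y,z$ are coordinates on $\C^3$ and $u$ is a unit.
\end{lem}
\begin{proof}
By the Morse lemma with parameters, the family has local equations $xy=h$, with $h$ a function of $z$ and of the point of $\DD$. Let $\mathfrak m$ be the maximal ideal of $\OO_{\DD,0}$, and let $I$ be the ideal of the largest subspace over which the family is locally trivial (\cite{FlK}). It is generated by the Taylor coefficients in $z$ of the functions $h$.

Modulo $\mathfrak mI$ the functions $h$ glue to an element of $H^0(\TT^1)\otimes I/\mathfrak mI$, the obstruction to local triviality over $\OO_{\DD,0}/\mathfrak mI$. By Lemma \ref{numbers} (ii) this element is the product of a nowhere vanishing section and of the class of some $s\in I$. So $s$ spans $I/\mathfrak mI$. By Nakayama's lemma $I=(s)$, and each $h$ is $s$ times a unit.
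\end{proof}

In particular the fibres over $\{s\ne0\}$ are smooth.

\begin{prop}\label{upper}
The locus $\DD_+\cap\{s=0\}$ has dimension $\le1$. If $d=6$, then the whole locus $\{s=0\}\subset\DD$ has dimension $\le1$.
\end{prop}
\begin{proof}
Over $\{s=0\}$ the fibres are unions $Y_{1,t}\cup_{C_t}Y_{2,t}$, where $(Y_{i,t},C_t)$ is a deformation of $(Y_i,C)$. The exceptional curves persist in $Y_{i,t}$. So do the sections $Z_0$ and $Z_\infty$, whose normal bundles are non trivial of degree $0$ and so have no cohomology (\cite{Ko}). Dropping the index $i$, we see that $Y_t$ is the blow up at $m$ points of the compactification $P_t$ of a line bundle $M_t$ of degree $0$ on an elliptic curve $E_t$.

Over $\DD_+$ the involution $\si$ extends to $Y_t$ by definition. If $d=6$, it extends over all of $\{s=0\}$. Indeed in this case $m=1$, and $P_t\setminus(Z_0\cup Z_\infty)$ is a semiabelian surface with origin at the blown up point. Its inversion extends to an involution of $Y_t$, which equals $\si$ for $t=0$. This involution preserves $C_t$, because $h^0(\OO_C(C))=0$. In either case, then, we have an involution of $Y_t$ that exchanges $Z_0$ and $Z_\infty$, fixes the exceptional curves pointwise, and restricts to the hyperelliptic involution of $C_t$.

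Since $C_t$ covers $E_{1,t}$ and $E_{2,t}$, the map $t\mapsto C_t$ takes values in the curve $\HH$ of Proposition \ref{curves}. Assume that the locus in the statement has dimension $\ge2$. Then it contains a non constant arc through $0$ over which the family $C_t$ is trivial. We show that the whole family is trivial over this arc, which contradicts the universality of the Kuranishi family.

The cover $C\to E_t$ is determined by the map it induces on $H_1$, so it can be identified with $\psi$. The sections $Z_0$ and $Z_\infty$ meet $C$ at points $p_t$ and $\iota p_t$, and $p_t-\iota p_t\equiv\psi^*M_t\in A$. Hence $2\psi_{A'}(p_t)=0$. So $p_t$ is constant, and then $M_t$ is constant too. The map $C\to P_t$ is given by a rational section of $\psi^*M$ with divisor $p-\iota p$, so it equals $\nu$ after rescaling the fibres of $M$. The exceptional curves meet $C$ at Weierstrass points, so the blown up points are $\nu(w_1),\dots,\nu(w_4)$. Thus both families $(Y_{i,t},C)$ are trivial, compatibly with the trivialization of $C_t$, and so is their union.
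\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{lower}) and Proposition \ref{upper}, $s$ does not vanish identically on any component of $\DD_+$. Choose an arc through $0$ in $\DD_+$ on which $s$ is not identically zero, and let $S$ be a very general fibre over it. It is a smooth surface with an involution $\si$.

\step{1}{$S$ is minimal of general type with $p_g=0$ and $K_S^2=d$.}

We use Lemma \ref{numbers} (i). Since $h^2(\OO_X)=0$, an ample line bundle of $X$ extends to the family. Since $K_X$ is nef, the canonical class of a very general fibre is nef. Moreover $K_S^2=K_X^2=d$, and $p_g(S)=q(S)=0$ by semicontinuity.

\step{2}{$\fie$ is composed with $\si$.}

At a fixed point on $C$, the coordinates of Lemma \ref{param} can be chosen to be eigenfunctions of $\si$. At $w_1,\dots,w_4$ the action is $(x,y,z)\mapsto(x,y,-z)$, and the nearby fixed points of $S$ form a curve. At $w_5$ and $w_6$ the action is $(x,y,z)\mapsto(-x,-y,-z)$, and $S$ has no fixed point nearby. Away from $C$ the fixed locus deforms smoothly. So the number of isolated fixed points on $S$ is
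\[
\kappa=(6-m_1)+(6-m_2)=d+4 .
\]
Let $R$ be the fixed curve. The holomorphic Lefschetz formula for $\OO_S$ gives $K_SR=\kappa-4$. The same formula for $2K_S$ shows that the trace of $\si$ on $H^0(2K_S)$ is
\[
\tfrac14\kappa+\tfrac34K_SR=d+1=h^0(2K_S).
\]
Hence $\si$ acts trivially on $H^0(2K_S)$.

\step{3}{Statement {\rm(ii)} holds, and $\deg\fie=2$ for $d\ge5$.}

Let $F_0\in|2C|$ be a general fibre of the fibration of $Y_1$ given by Proposition \ref{block} (v). It avoids $C$ and the isolated fixed points. So $F_0/\si$ is a smooth rational curve with trivial normal bundle, contained in the smooth part of the family of quotients. By \cite{Ko} it deforms to a smooth rational curve of square $0$ in the smooth locus of $S/\si$. Since $q(S)=0$, the surface $S/\si$ is rational and this curve moves in a free pencil. The pull back of the pencil is a fibration $S\to\pp^1$ whose general fibre $F$ is a deformation of $F_0$. This proves (ii).

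Now let $d\ge5$, so that $m_1=1$, and consider the exact sequence
\[
0\to\OO_{Y_2}(2K_{Y_2}+C)\to\OO_X(2K_X)\to\OO_{Y_1}(2K_{Y_1}+2C)\to0 .
\]
By Proposition \ref{block} (iv) and Kawamata--Viehweg vanishing, the outer terms have no higher cohomology. So $h^0(2K_{Y_1}+2C)=5$, and all these sections extend to $X$ and then to the family. They restrict injectively to $F_0$, because $h^0(2K_{Y_1})=0$. By semicontinuity $H^0(2K_S)\to H^0(2K_F)$ has rank $\ge5$. By Step 2 its image is then the whole invariant part of $H^0(2K_F)$, which has dimension $5$ and embeds $F/\si$. Since $h^0(2K_S)\ge6$, the divisor $2K_S-F$ is effective, so $\fie$ separates the general fibres. Therefore $\deg\fie=2$.

\step{4}{$H_1(S)\cong G$.}

Let $U_i$ be the complement in $Y_i$ of an open tubular neighbourhood of $C$. By Lemma \ref{param}, $S$ is obtained by gluing $U_1$ and $U_2$ along their boundary $B\cong C\times S^1$, through an isomorphism of circle bundles over $C$ (cf. \cite{Pe}). Let $\mu$ be the class of $S^1$. The quotient of $\pi_1(U_i)$ by the normal closure of $\mu$ is $\pi_1(Y_i)=H_1(E_i)$. So van Kampen's theorem gives the pushout
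\begin{equation}\label{push}
\pi_1(S)/\langle\!\langle\mu\rangle\!\rangle\cong H_1(E_1)*_{\pi_1(C)}H_1(E_2).
\end{equation}
Since $Z_0C=1$, the loop $\mu$ bounds the punctured torus $Z_0\cap U_i$. Hence
\begin{equation}\label{hom}
H_1(S)\cong\coker\bigl(H_1(C)\to H_1(E_1)\oplus H_1(E_2)\bigr).
\end{equation}
The character group of this finite group is
\[
\widehat G=\{(L_1,L_2)\in\Pic^0(E_1)\times\Pic^0(E_2)\mid\psi_1^*L_1\cong\psi_2^*L_2\}.
\]
It maps onto $A_1\cap A_2\cong\Z_N$ with kernel $\Z_2^j$, where $j$ is the number of indices $i$ with $k_i=4$. If $j>0$, then by (\ref{eta}) the point $\eta$ has a preimage of order $2$, and so all its preimages have order $2$. Therefore a preimage of a generator of $\Z_N$ has order $N$. In all cases $\widehat G\cong\Z_2^j\times\Z_N\cong G$.

\step{5}{$\pi_1(S)$ is abelian for $d\le5$.}

Here $k_2\ne4$. By Proposition \ref{block} (iii), $\mu$ bounds a disc in $U_2$, so $\pi_1(S)$ is the group (\ref{push}). Since $\pi_1(C)\to H_1(E_2)$ is surjective, this group is a quotient of $H_1(E_1)$.
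\end{proof}

\begin{proof}[Proof of Corollary \ref{simply}]
For $d=3$ apply Theorem \ref{main} with $n=1$. Conversely, let $S$ be simply connected with $p_g=0$ and $K_S^2=d$, and let $\fie$ be composed with an involution. The trace of the involution on $H^0(2K_S)$ is $\pm(d+1)$. By the formulae of Step 2 above it equals $K_SR+1>0$. So $K_SR=d$ and $\kappa=d+4$. In particular $R\ne\emptyset$, and the Betti numbers of the fixed locus with $\Z_2$ coefficients add up to at least $d+6$. Those of $S$ add up to $12-d$. The Smith inequality gives $d\le3$.
\end{proof}

\section{The case $K^2=6$}\label{case6}

We keep the notation of Section \ref{smoothing} and take $d=6$. Thus $k_1=k_2=4$ and $N=2n$, and the image of $H_1(C)$ has index $2$ in each $H_1(E_i)$. The loop $\mu$ no longer bounds a disc, and we need the following lemma in order to control it.

\begin{lem}\label{index}
The image of $\pi_1(B)$ has index $2$ in $\pi_1(U_i)$.
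\end{lem}
\begin{proof}
Let $h\colon Y_i\to\pp^1$ be the fibration of Proposition \ref{block} (v), with general fibre $F_0$. Since the genus is $3$, all its multiple fibres are double. Let $r\ge1$ be their number. The orbifold fundamental group of the base is a quotient of $\pi_1(Y_i)$, so it is abelian and $r\le3$.

We can take for $U_i$ the preimage of the complement of a small disc around $h(C)$. There is then an exact sequence
\[
\pi_1(F_0)\to\pi_1(U_i)\to\langle x_1,\dots,x_{r-1}\mid x_1^2,\dots,x_{r-1}^2\rangle\to1 ,
\]
and the image of $\pi_1(B)$ is the preimage of the subgroup generated by $x_1\cdots x_{r-1}$. If $r\le2$, then $\pi_1(B)\to\pi_1(U_i)$ is surjective. This is impossible, since $H_1(C)\to H_1(E_i)$ is not surjective. So $r=3$, and $x_1x_2$ generates a subgroup of index $2$ in $\Z_2*\Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
We study the smooth fibres $S$ over an irreducible component $\DD'$ of $\DD_+$.

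\step{1}{These fibres give an irreducible component of dimension $2$ of the moduli space, and they satisfy {\rm(ii)}.}

By Proposition \ref{upper} we have $\dim\DD\le2$. So by (\ref{lower}) $\DD'$ is an irreducible component of $\DD$, of dimension $2$. By Proposition \ref{block} (iv), $K_X$ is ample. Hence $K_S$ is ample, and $X$ is a Gorenstein stable surface in the sense of \cite{KSB}. Near $X$ the moduli space of stable surfaces is $\DD/\Aut(X)$, and $\Aut(S)$ is a subgroup of $\Aut(X)$. It remains to show that $\Aut(X)=\{1,\si\}$.

An automorphism of $X$ preserves $C$. By Proposition \ref{curves} (iv) we may assume, composing with $\si$ if necessary, that it is the identity on $C$. It cannot exchange $Y_1$ and $Y_2$, because $A_1\ne A_2$. So it acts trivially on $E_i$ and fixes $8$ points on the general fibre of $Y_i\to E_i$. Hence it is the identity.

\step{2}{Statement {\rm(i)} holds.}

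The proof of Theorem \ref{main} gives $\deg\fie=2$ and $H_1(S)\cong\Z_2^2\times\Z_{2n}$. By \cite[Theorem 1.2]{MP2}, the genus $3$ fibration of $S$ has $4$ or $5$ double fibres. Five double fibres would give a surjection $H_1(S)\to\Z_2^4$. So there are four, and we obtain a surjection $\pi_1(S)\to\Ga$. We denote its kernel by $V$.

\step{3}{The image $Q$ of $\pi_1(B)$ in $\pi_1(S)$ is abelian and normal, with quotient $\Z_2*\Z_2$. The subgroup $\langle\mu\rangle$ is normal, and $Q/\langle\mu\rangle$ injects into $H_1(S)$.}

By Lemma \ref{index} and van Kampen's theorem, $Q$ is normal with quotient $\Z_2*\Z_2$. Since $\mu$ is central in $Q$, its normal closure $\langle\!\langle\mu\rangle\!\rangle$ in $\pi_1(S)$ is also central in $Q$. By (\ref{push}), $Q/\langle\!\langle\mu\rangle\!\rangle$ is a quotient of
\[
\Lambda:=H_1(C)/(\ker\psi_{1*}+\ker\psi_{2*}).
\]
The character group of $\Lambda$ is $A_1\cap A_2$, so $\Lambda$ is cyclic. Hence $Q$ is abelian. By (\ref{hom}) the map $\Lambda\to H_1(S)$ is injective, so $Q/\langle\!\langle\mu\rangle\!\rangle$ equals $\Lambda$ and injects into $H_1(S)$.

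It remains to see that $\langle\mu\rangle$ is normal. The punctured torus $Z_0\cap U_i$ gives $\mu^{\pm1}=aba^{-1}b^{-1}$, where $a,b\in\pi_1(U_i)$ map to a basis of $H_1(E_i)$. We can choose the basis so that $a\in Q$ and $b\notin Q$. Since $b^2\in Q$ and $Q$ is abelian, conjugation by $b$ is an involution of $Q$. It exchanges $a$ and $bab^{-1}$, so it sends $\mu$ to $\mu^{-1}$. This holds for $i=1,2$, and $\pi_1(S)$ is generated by $Q$ and the two elements $b$.

\step{4}{$V$ is central and isomorphic to $\Z_n$.}

By Step 3, $\pi_1(S)$ is polycyclic of Hirsch length at most $2$, with equality only if $\mu$ has infinite order. Its quotient $\Ga$ has Hirsch length $2$. So $\mu$ has infinite order and $V$ is finite. The group $\Z_2*\Z_2$ has no non trivial finite normal subgroup, hence $V\subset Q$. Since $V\cap\langle\mu\rangle=\{1\}$, Step 3 shows that $V$ injects into $H_1(S)$. It follows that $V$ is central, and that it is isomorphic to the kernel of the surjection
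\[
H_1(S)\cong\Z_2^2\times\Z_{2n}\longrightarrow\Ga^{\rm ab}\cong\Z_2^3 .
\]
This kernel is $2H_1(S)\cong\Z_n$.
\end{proof}

\medskip
\noindent{\bf Remark:} For these surfaces the fixed curve $R$ of the bicanonical involution is a smoothing of the two exceptional curves of $Y_1$ and $Y_2$, which meet at $w_1,\dots,w_4$. Hence $R$ is irreducible of genus $3$.

\end{document}
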